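\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\rd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fy}{\mathfrak y}
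\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Classification of multi-solitons for delta NLS]{Existence and classification of multi-solitons for the nonlinear Schr\"odinger equation with Dirac delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the full family of exponentially convergent multi-solitons of the focusing nonlinear Schr\"odinger equation with a delta potential, for every power $p>1$, both signs of the potential and all frequencies. When the soliton pinned at the origin has the degenerate frequency, we find a second family, with one more parameter, which converges exactly at the rate $1/t$. For $p>2$, $p\ne5$, we prove that every multi-soliton belongs to one of these families. No rate of convergence, spectral hypothesis or large relative speed is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

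This paper concerns the equation
\begin{equation}\label{NLS}\tag{$\delta$NLS}
i\rd_tu+\rd_x^2u+\gamma\delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad (t,x)\in\R\times\R,
\end{equation}
where $p>1$ and $\gamma\ne0$. The potential is repulsive for $\gamma<0$ and attractive for $\gamma>0$. We write $\|\cdot\|$ for the $L^2$ norm and $\ip gh=\Re\int g\bar h$. The operator $-\Delta_\gamma=-\rd_x^2-\gamma\delta$ is defined by the form $\|g'\|^2-\gamma|g(0)|^2$ on $H^1(\R)$. The Cauchy problem is locally well-posed in $H^1$, and the flow conserves the mass $\|u\|^2$ and the energy $E(u)=\frac12\ip{-\Delta_\gamma u}{u}-\frac1{p+1}\int|u|^{p+1}$ (see \cite{FOO08}). All solutions below are continuous with values in $H^1$. For $\om>\gamma^2/4$ there is a standing wave $e^{i\om t}Q_{\om,\gamma}$, where
\[
Q_{\om,\gamma}(x)=\Big[\frac{(p+1)\om}{2}\sech^2\Big(\frac{(p-1)\sqrt\om}{2}|x|+\tanh^{-1}\frac{\gamma}{2\sqrt\om}\Big)\Big]^{\frac1{p-1}}.
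\]

Let us first review the case $\gamma=0$. Solutions converging to a sum of solitons with distinct velocities were constructed by Merle \cite{Mer90} for $p=5$, by Martel and Merle \cite{MaMe06} for $p<5$, and by C\^ote, Martel and Merle \cite{CMM11} for $p>5$. For $p>5$, Combet \cite{Com14} obtained a family with one parameter per soliton and raised the problem of classification. Uniqueness under a polynomial rate of convergence was proved by C\^ote and Friederich \cite{CoFr21} for $3\le p\le5$, and by Cao, Su and Zhang \cite{CSZ23} with a lower rate for $p=5$. For asymptotic stability in the supercritical case, see Chen and Moutinho \cite{ChMo25}.

For \eqref{NLS}, Gustafson, Inui and Shimizu proved the following.

\begin{theorem*}[{\cite[Theorems 1.1 and 1.2]{GIS}}]
Let $p>5$ and $\gamma<0$. Let $\cR$ be a sum of solitons of the equation without potential, with distinct nonzero velocities, and of at most one standing wave of \eqref{NLS}. Then some solution of \eqref{NLS} converges to $\cR$ exponentially in $H^1$ as $t\to\infty$.
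\end{theorem*}

They expected existence to persist for $p<5$, but excluded from this expectation the degenerate frequency, at which $\rd_\om\|Q_{\om,\gamma}\|^2=0$. They also expected an analogue of Combet's family. We prove both statements, including at the degenerate frequency, and then determine all multi-solitons.

\subsection{Main results}

Let $K\ge0$. For $1\le k\le K$, fix distinct $v_k\ne0$, $\om_k>0$ and $x_k,\theta_k\in\R$, and put $Q_k=Q_{\om_k,0}$. Let $v_0=x_0=0$, $\om_0>\gamma^2/4$, $\theta_0\in\R$, and let $Q_0$ be either $Q_{\om_0,\gamma}$ or $0$. Set
\[
\cT_k(t)g=e^{i(\frac12v_kx-\frac14v_k^2t+\om_kt+\theta_k)}g(x-v_kt-x_k),\qquad
\cR_k=\cT_kQ_k,\qquad \cR=\sum_{k=0}^K\cR_k .
\]
A \emph{multi-soliton} is a solution, defined for large $t$, such that $\|u(t)-\cR(t)\|_{H^1}\to0$.

The function $M(\om)=\|Q_{\om,\gamma}\|^2$ has a critical point $\om_*$ exactly when $\gamma<0$, $3<p<5$, or $\gamma>0$, $p>5$. It is unique and $M''(\om_*)\ne0$ (Lemma \ref{slope}). We call $\cR$ \emph{degenerate} if $Q_0=Q_{\om_*,\gamma}$.

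Let $d$ be the number of solitons in $\cR$ whose mass has negative derivative with respect to the frequency, increased by one if $\gamma<0$ and $Q_0\neq0$. This is the total number of unstable eigenfunctions $Y^+$ of the linearizations at the $Q_k$ (Section \ref{sec:spec}). Let $\beta(t,w)\in\R^d$ be the vector of the numbers $\ip{i\cT_k(t)Y^+}{w}$.

\begin{theorem}\label{thm1}
Let $p>1$ and $\gamma\ne0$. There are $\sigma,T_0>0$ such that, for $T\ge T_0$ and $\xi\in\R^d$ with $|\xi|\le e^{-2\sigma T}$, exactly one solution $u=u_{T,\xi}$ on $[T,\infty)$ satisfies
\[
\|u(t)-\cR(t)\|_{H^1}\le e^{-\sigma t}\quad(t\ge T),\qquad \beta(T,u(T)-\cR(T))=\xi .
\]
The map $\xi\mapsto u_{T,\xi}$ is Lipschitz into $L^\infty_tL^2_x$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\cR$ be degenerate, and let $c_*\ne0$ be the constant \eqref{cstar}. For every large $T$ there is an injective map $(s,\xi)\mapsto u_{T,s,\xi}$ from $\{|s|\le1,|\xi|\le1\}\subset\R\times\R^d$ to the solutions on $[T,\infty)$, Lipschitz into $L^\infty_tL^2_x$, such that
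\[
\Big\|u_{T,s,\xi}(t)-\cR(t)+\frac{ic_*}{t}\cR_0(t)\Big\|_{H^1}\le Ct^{-3/2}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $p>2$, $p\ne5$, $\gamma\neq0$, and let $u$ be any multi-soliton. Then one of the following holds.
\begin{enumerate}
\item For every large $T$, $u=u_{T,\xi}$ on $[T,\infty)$ for some $\xi$.
\item $\cR$ is degenerate and, for every large $T$, $u=u_{T,s,\xi}$ on $[T,\infty)$ for some $(s,\xi)$.
\end{enumerate}
For the remaining powers, \textup{(1)} holds provided that $\|u-\cR\|_{H^1}$ is $o(t^{-2/(p-1)})$ if $1<p\le2$, and $o(t^{-4})$ if $p=5$.
\end{theorem}

\begin{remark}
The classification is unconditional in the whole range of \cite{GIS} and in every degenerate case. In the setting of \cite[Theorem 1.1]{GIS}, $d$ is the number of solitons plus one. For $p>2$, $p\ne5$, all multi-solitons converge exponentially if and only if $\cR$ is not degenerate. The multi-soliton is unique if and only if, in addition, $d=0$; this holds for instance when $2<p<5$ and $\gamma>0$.
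\end{remark}

\begin{remark}
We have not removed the rate assumption for $p\le2$ or $p=5$. In the first case our argument lacks the $C^2$ regularity of $f$. In the second the moving solitons are themselves degenerate. Equal velocities lead to different dynamics, for which see \cite{GuIn23}.
\end{remark}

\subsection{Idea of proofs}

The constructions of \cite{MaMe06,CMM11,GIS} use a localized action. Its cut-offs produce errors of size $\|\eps\|_{H^1}^2/t$ at best, where $\eps$ is the remainder. We use instead a quadratic form which is conserved by the linearized flow of one soliton and equals $\|\eps\|^2$ up to an exponentially localized term. In physical language it is the number of Bogoliubov quasi-particles. Such forms can be glued with exponentially small errors. This gives a linear theory in $L^2$, and Theorem \ref{thm1} follows by a contraction argument, as used for large speeds in \cite{LLT15}.

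At the degenerate frequency, the shift $\lambda$ of the frequency formally obeys $\ddot\lambda=6\lambda^2/c_*$. This normal form and the Jordan chain behind it appear in the work of Comech and Pelinovsky \cite{CoPe03} on instability; see also \cite{Oht11}. Its solution $c_*/t^2$ is integrable, so the phase converges. This is the origin of Theorem \ref{thm2}.

For Theorem \ref{thm3} we first prove $\|\eps\|_{H^1}=o(t^{-1/2})$. We use virial identities at the moving solitons and the conserved action at the pinned one, which has neither scaling nor translation symmetry. At this rate the cubic terms are not yet negligible. We show that they form a time derivative, up to terms controlled by a smoothing estimate in the spirit of Kato \cite{Kat66}. Internal modes, embedded eigenvalues and threshold resonances are all allowed.

\subsection{Construction of the paper}

Section \ref{sec2} treats the linearized operator. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}. Appendix \ref{app} contains the resolvent analysis.

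Throughout, $f'$ and $f''$ are real derivatives, $\rho=\langle x\rangle^{-2}$, and $c>0$ denotes small constants. We fix a smooth even $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and $\sqrt{1-\chi^2}$ smooth.

\section{Linearized operator}\label{sec2}

Here $p>1$, $\gamma\in\R$ (possibly zero) and $\om>\gamma^2/4$. Put $Q=Q_{\om,\gamma}$ and
\[
W=f'(Q),\qquad L=-\Delta_\gamma+\om-W,\qquad \cL=-iL .
\]
Thus $Lg=L^+\Re g+iL^-\Im g$, with $L^+=-\Delta_\gamma+\om-pQ^{p-1}$ and $L^-=-\Delta_\gamma+\om-Q^{p-1}$.

\subsection{Spectrum of the linearized operator}\label{sec:spec}

We use the following facts from \cite[Section 4]{LCFFKS08}. The operator $L^-$ is nonnegative with kernel $\R Q$. The kernel of $L^+$ is trivial if $\gamma\ne0$ and is $\R Q'$ if $\gamma=0$. On even functions $L^+$ has one negative eigenvalue. On odd functions it has one if $\gamma<0$ and none otherwise. The sign of $M'$ was determined in \cite{FuJe08,FOO08}; we also need its zero to be simple.

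\begin{lemma}\label{slope}
If $p\le3$, then $M'>0$. If $p>3$, then $M'(\om)$ has the sign of $\frac\gamma{2\sqrt\om}-\tau_p$, where $\tau_p\in(-1,1)$ has the sign of $p-5$. If $\gamma\neq0$ and $M'(\om)=0$, then $M''(\om)\ne0$.
\end{lemma}

\begin{proof}
Let $a=\frac2{p-1}$, $\tau=\frac\gamma{2\sqrt\om}$ and $I(\tau)=\int_\tau^1(1-s^2)^{a-1}ds$. Then $M=C_p\om^{a-1/2}I(\tau)$, so $M'=\frac12C_p\om^{a-3/2}h(\tau)$, where
\[
h=(2a-1)I+\tau(1-\tau^2)^{a-1},\qquad h'=2(1-a)(1-\tau^2)^{a-2}.
\]
If $p=3$, then $h=1$. If $p<3$, then $h$ decreases strictly to $0$. If $p>3$, then $h'>0$, $h$ maps $(-1,1)$ onto $\R$, and $h(0)$ has the sign of $5-p$.
\end{proof}

Let $\cX_0$ be the real span of the following functions. They and their first derivatives decay exponentially.
\begin{itemize}
\item $e_0=iQ$ and $e_1=\rd_\om Q$. They satisfy $\cL e_0=0$ and $\cL e_1=e_0$.
\item If $M'=0$, the even functions $e_2=i(L^-)^{-1}e_1$ and $e_3=-(L^+)^{-1}(L^-)^{-1}e_1$, where $L^-$ is inverted on $Q^\perp$. They satisfy $\cL e_2=e_1$ and $\cL e_3=e_2$.
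\item If $\gamma=0$, the functions $Q'$ and $ixQ$. They satisfy $\cL Q'=0$ and $\cL(ixQ)=-2Q'$.
\item An even pair $Y^\pm$ if $M'<0$, and an odd pair $Y^\pm$ if $\gamma<0$. They satisfy $\cL Y^\pm=\pm\fy Y^\pm$ with $\fy>0$, and $\ip{iY^+}{Y^-}\ne0$.
\end{itemize}
A pair $Y^\pm$ of given parity exists whenever $\ip{L^+g}g<0$ for some $g\perp Q$ of that parity. It is obtained by minimizing $\ip{L^+g}g/\ip{(L^-)^{-1}g}g$; see \cite{CGNT07} and \cite[Section 2.1.2]{GIS}, where $p$ and $\gamma$ enter only through this negativity. In the even case, $Q^\perp$ is the $L^+$-orthogonal complement of $e_1$ and $\ip{L^+e_1}{e_1}=-M'/2$, so such a $g$ exists when $M'<0$.

When $M'=0$ we put $\kappa=\ip{(L^-)^{-1}e_1}{e_1}=\ip{e_3}Q=\ip{Le_2}{e_2}>0$. If also $\gamma\ne0$, we put
\begin{equation}\label{cstar}
c_*=-24\kappa/M''(\om_*).
\end{equation}

The form $\ip{ig}h$ is nondegenerate on each Jordan chain and on each pair $Y^\pm$. Different blocks are orthogonal for it, by parity or by their eigenvalues. Hence $\cX=\{g:\ip{ig}h=0\ \forall h\in\cX_0\}$ is a complement of $\cX_0$. The splitting is $\cL$-invariant and $L$-orthogonal. The \emph{coordinates} of $g$ are those of its $\cX_0$-component in the basis above; they are pairings with elements of $i\cX_0$. We denote the coordinate along $e_j$ by $\ell_j(g)$. If $M'=0$, then $\ell_3(g)=\ip gQ/\kappa$, and we put $\Pi g=\sum_{j=0}^3\ell_j(g)e_j$.

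\subsection{Coercivity}

If $M'\ne0$, let $\lambda(g)=0$ and let $\fa(g)$ be the sum of the moduli of all coordinates. If $M'=0$, let $\lambda(g)=\ell_1(g)$ and omit $\ell_1,\ell_2$ from this sum.

\begin{lemma}\label{coer}
The form $\ip{Lg}g$ is equivalent to $\|g\|_{H^1}^2$ on $\cX$. For all $g\in H^1$,
\[
\ip{Lg}g\ge c\|g-\lambda(g)e_1\|_{H^1}^2-C\fa(g)\|g\| .
\]
\end{lemma}

\begin{proof}
Each pair $Y^\pm$ carries one negative direction of $L$. So does $e_1$ if $M'>0$, and so does the span of $e_1,e_3$ if $M'=0$. Thus $\cX_0$ carries the full Morse index of $L$, and it contains $\ker L$. Hence $L$ is positive definite on $\cX$. It is coercive there because it is a compact perturbation of a coercive form. On $\cX_0$ we have $\ip{Lg}g=O(\fa(g)\|g\|)$, plus $\kappa\ell_2(g)^2$ if $M'=0$.
\end{proof}

\subsection{A conserved form at the level of $L^2$}

The next statement is proved in Appendix \ref{app}. The operator $S$ is $\om|\cL|^{-1}$ on the continuous spectrum and the identity on all generalized eigenfunctions.

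\begin{proposition}\label{number}
There is a bounded real-linear $S:H^{-1}\to H^1$, commuting with $\cL$ and equal to $1$ on $\cX_0$, such that $N=\om^{-1}LS$ and $B=N-1$ have the following properties.
\begin{enumerate}
\item $N$ is symmetric, and bounded on $L^2$ and on $H^1$. For $g\in H^1$,
\[
\ip{Ng}{\cL g}=0,\qquad\ip{N\cL Sg}{g-Sg}=0 .
\]
\item $\ip{Ng}g\ge c\|g-\lambda(g)e_1\|^2-C\fa(g)\|g\|$.
\item For small $c_0>0$, $e^{c_0|x|}B$ is bounded on $L^2$. If $\gamma=0$, it is bounded from $L^2$ to $H^1$.
\item $\|\rho Sg\|_{H^1}\lesssim\|\rho g\|$ and $\|\rho Sg\|\lesssim\|\rho g\|_{H^{-1}}$.
\item If $w\in C_c(\R;H^1)$ and $\rd_tw-\cL w=F_0+F_1+F_2$ with $F_0(t)\in\cX_0$, then
\[
\|\rho(1-S)w\|_{L^2_tH^1_x}\lesssim\|F_1\|_{L^1_xL^2_t}+\|\rd_xF_2\|_{L^1_xL^2_t}+\|F_2\|_{L^2_{t,x}} .
\]
\end{enumerate}
\end{proposition}

From now on $W_k,L_k,\cL_k,B_k$ refer to $Q_k$. If $Q_0=0$, then $L_0=-\Delta_\gamma+\om_0$ is coercive, there are no coordinates for $k=0$, and we set $B_0=0$. For $w\in L^2$ and $w_k=\cT_k^{-1}w$, put
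\[
\mathcal N(w)=\|w\|^2+\sum_k\ip{B_kw_k}{w_k}.
\]
Let $I_k(t)$ be the set of points closer to $v_kt$ than to any other $v_jt$. By (3), replacing $w$ by $1_{I_k}w$ in the $k$-th term costs $O(e^{-ct}\|w\|^2)$. Applying (2) to each $1_{I_k}w$ gives
\begin{equation}\label{glue}
c\Big\|w-\sum_k\lambda(w_k)\cT_ke_1\Big\|^2\le\mathcal N(w)+C\sum_k\fa(w_k)\|w\|+Ce^{-ct}\|w\|^2 .
\end{equation}
This remains true if the $\cT_k$ are modified by phases and bounded translations, or if $w_k=\cT_k^{-1}((1-\chi)w)$ for $k\ge1$.

\section{Proofs of existence}\label{sec3}

\subsection{Uniform linear estimate}

For a phase $\vt(t)$, let
\[
\cA_\vt=i\Delta_\gamma+if'(e^{i\vt}\cR_0)+i\sum_{k\ge1}f'(\cR_k).
\]
We study
\begin{equation}\label{lin}
\rd_tw=\cA w+F\quad(t\ge T),\qquad\beta(T,w(T))=\xi
\end{equation}
in two settings.
\begin{itemize}
\item[(a)] $\vt=0$, $\cA=\cA_0$ and $[F]=\|F\|$. We put $J=4$ if $p=5$ or $\cR$ is degenerate, and $J=2$ otherwise.
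\item[(b)] $\cR$ is degenerate, $\vt\to0$, $|\dot\vt|\le t^{-3/2}$, and $\cA=\cA_\vt+\Pi_\vt$, where $\Pi_\vt=e^{i\vt}\cT_0\Pi\cT_0^{-1}e^{-i\vt}$. We put $J=2$ and $[F]=\sum_{k\ge1}\|e^{-c_0|x|}\cT_k^{-1}F\|_{L^1}$.
\end{itemize}
Fix $\sigma_0>0$ less than half of every eigenvalue $\fy$. A \emph{weight} is a function $\varpi>0$ on $[T,\infty)$ such that $t\varpi$ is nonincreasing and $e^{\sigma_0t}\varpi$ is nondecreasing.

\begin{proposition}\label{linear}
There are $C,T_0$ such that the following holds for $T\ge T_0$ and every weight $\varpi$. Assume $|\xi|\le\Lambda\varpi(T)$ and $t\|F\|+t^J[F]\le\Lambda\varpi$.
\begin{enumerate}
\item Every solution of \eqref{lin} with $\|w\|=O(\varpi)$ satisfies $\|w\|\le C\Lambda\varpi$.
\item If also $t^{1/2}\|F\|_{H^1}\le\Lambda\varpi$, such a solution exists, and $\|w\|_{H^1}\le C\Lambda t^{1/2}\varpi$.
\end{enumerate}
\end{proposition}

\begin{proof}
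Let $U=\sup\|w\|/\varpi$ and $\Lambda_1=\Lambda+T^{-1/2}U$. Terms containing $\Pi$ occur only in (b).

\textbf{Step 1.} Put $w_0=e^{-i\vt}\cT_0^{-1}w$ and $w_k=\cT_k^{-1}((1-\chi)w)$ for $k\ge1$, and define $F_k$ likewise. Then
\[
\rd_tw_k=\cL_kw_k+F_k+r_k,
\]
with the additional term $(\Pi-i\dot\vt)w_0$ for $k=0$. The cut-off removes the delta potential for $k\ge1$. Therefore $e^{-c_0|x|}r_k=O(e^{-ct}\|w\|)$, in $H^{-1}$ for $k\ge1$ and in $L^2$ for $k=0$.

We integrate the equations of the $Y^-$-coordinates forward from $T$, where they are $O(|\xi|+T^{-1/2}\|w(T)\|)$. We integrate all the others from infinity. The $Y^+$-coordinates and $\Pi w_0$ correspond to positive eigenvalues, so they are $O(\Lambda_1t^{-1}\varpi)$. The remaining ones form Jordan chains of length at most $J$ with forcing $O(\Lambda_1t^{-J}\varpi)$. Hence all coordinates are $O(\Lambda_1\varpi)$.

\textbf{Step 2.} By Proposition \ref{number}(1), $\ip{B_kw_k}{\cL_kw_k}=-\ip{w_k}{iW_kw_k}$. This cancels the contribution of the $k$-th potential to $\frac d{dt}\|w\|^2$. Using Proposition \ref{number}(3) for $r_k$, we get
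\[
\Big|\frac d{dt}\mathcal N(w)\Big|\lesssim\|w\|\big(\|F\|+\|\Pi w_0\|+t^{-3/2}\|w\|\big)\lesssim U\Lambda_1t^{-1}\varpi^2 .
\]
Integration from infinity and \eqref{glue} give $U^2\lesssim U\Lambda_1+\Lambda_1^2$. This proves (1) for large $T_0$.

\textbf{Step 3.} Consider \eqref{lin} on $[T,T']$, with $w(T')$ in the $d$-dimensional span of the functions $\cT_k(T')Y^-$, multiplied by $e^{i\vt(T')}$ if $k=0$. Then $\|w(T')\|_{H^1}$ is bounded by its $Y^-$-coordinates, and its other coordinates are $O(e^{-cT'}\|w(T')\|)$. Steps 1 and 2 therefore give $\|w\|\lesssim\Lambda\varpi$ uniformly in $T'$. In particular, for $F=0$ the map $w(T')\mapsto\beta(T,w(T))$ is injective, hence bijective. So this problem is solvable.

Let $\mathcal Q(t)=\ip{i\cA_\vt w}{w}=\|\rd_xw\|^2+O(\|w\|\|w\|_{H^1})$. The time derivatives of the potentials are bounded, so
\[
|\dot{\mathcal Q}|\lesssim\|w\|^2+\|w\|_{H^1}\big(\|F\|_{H^1}+\|\Pi w_0\|\big).
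\]
Since $\int_t^\infty\varpi^2\le t\varpi(t)^2$, we obtain $\|w\|_{H^1}\lesssim\Lambda t^{1/2}\varpi$. A weak $H^1$ limit of $w(T)$ as $T'\to\infty$ gives the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $\cR'=(1-\chi)\sum_{k\ge1}\cR_k$ and $u=\cR_0+\cR'+w$. The equation becomes $\rd_tw=\cA_0w+F(w)$, where
\[
F(w)=i\Big[f(\cR_0+\cR'+w)-\sum_kf(\cR_k)-\sum_kf'(\cR_k)w\Big]+O_{H^1}(e^{-ct})
\]
and the last term does not depend on $w$. Let $\alpha=\min(1,p-1)$. For $w,\tilde w$ in the unit ball of $H^1$,
\begin{equation}\label{Fest}
\begin{aligned}
\|F(w)-F(\tilde w)\|&\lesssim(e^{-ct}+\|w\|_{L^\infty}^\alpha+\|\tilde w\|_{L^\infty}^\alpha)\|w-\tilde w\|,\\
\|F(w)\|_{H^1}&\lesssim e^{-ct}+\|w\|_{H^1}^{1+\alpha}.
\end{aligned}
\end{equation}
Indeed, on $I_k(t)$ the other solitons are exponentially small, and $f'$ is locally $\alpha$-H\"older. For the derivative we also use $|\rd_x\cR_k|\lesssim|\cR_k|$ and
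\[
|z|\,|f'(z+w)-f'(z)-f''(z)w|\lesssim|w|^{1+\alpha}
\]
for bounded $z\ne0$ and $w$. The latter follows by treating $|w|\le|z|/2$ and $|w|>|z|/2$ separately.

Choose $0<3\sigma<\min(c,\sigma_0)$ and $\varpi=e^{-2\sigma t}$. Send $w$ to the solution of \eqref{lin} with source $F(w)$ and datum $\xi+\beta(T,\cR-\cR_0-\cR')$. For large $C_1$ and then large $T$, Proposition \ref{linear} and \eqref{Fest} show that this map preserves the set
\[
\{w\in C([T,\infty);L^2):\|w\|\le C_1\varpi,\ \|w\|_{H^1}\le C_1t^{1/2}\varpi\}.
\]
It is a contraction for the complete metric $\sup\|w-\tilde w\|/\varpi$. This gives existence and Lipschitz dependence. Uniqueness follows from Proposition \ref{linear}(1) with $\varpi=e^{-\sigma t}$, applied to a difference. \qed

\begin{lemma}\label{rate}
If a multi-soliton satisfies $\|u-\cR\|=O(1/t)$ and $\|u-\cR\|_{L^\infty}^\alpha=o(t^{-J})$, then alternative \textup{(1)} of Theorem \ref{thm3} holds.
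\end{lemma}

\begin{proof}
We have $t^J\|F(w)\|\le o(1)\|w\|+Ct^Je^{-ct}$. Fix a large $T$ and apply Proposition \ref{linear}(1) with $\varpi=e^{-3\sigma t}+\epsilon/t$. The term $o(1)\|w\|$ is absorbed, so $\sup\|w\|/\varpi$ is bounded independently of $\epsilon>0$. Thus $\|w\|\lesssim e^{-3\sigma t}$. For all large $T$, $\xi=\beta(T,u(T)-\cR(T))$ is then admissible in Theorem \ref{thm1}. Proposition \ref{linear}(1) for the difference gives $u=u_{T,\xi}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:slow}

Here $\om=\om_*$ and $Q=Q_0$. Since $p>3$, we have $f\in C^3$.

\textbf{Step 1: modulated system.} For small $a=(a_0,a')\in\R\times\R^3$, $a'=(a_1,a_2,a_3)$, write
\begin{equation}\label{dec}
u=\cT P+\cR'+\eta,\qquad\cT=e^{ia_0}\cT_0,\qquad P=Q_{\om+a_1,\gamma}+a_2e_2+a_3e_3,
\end{equation}
and $\eta_0=\cT^{-1}\eta$. By the implicit function theorem, every $u$ close to $\cR$ in $L^2$ has a unique such decomposition with $a$ small and $\Pi\eta_0=0$. It is Lipschitz in $u$.

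Put $(\tilde e_j)=(iP,\rd_\om Q_{\om+a_1,\gamma},e_2,e_3)$ and $P_1=a_2e_2+a_3e_3$. Define
\begin{align*}
\mathcal E&=i(\Delta_\gamma-\om-a_1)P+if(P)-a_2\tilde e_1-a_3e_2\\
&=i[f(P)-f(P-P_1)-WP_1]-ia_1P_1-a_2(\tilde e_1-e_1).
\end{align*}
The second expression gives $\|\mathcal E\|_{H^1}\lesssim|a'|(|a_2|+|a_3|)$ and, for some fixed $g\in L^2$,
\[
\mathcal E=a_1a_2\,g+O_{L^2}(a_1^2|a_2|+|a_1a_3|+a_2^2+a_3^2).
\]
The first gives $\ip{\mathcal E}P=-\frac12a_2M'(\om+a_1)$ when $a_3=0$. Therefore $\ell_3(g)=-M''/2\kappa=12/c_*$.

With $\nu=\dot a-(a_1,a_2,a_3,0)$, equation \eqref{NLS} reads $\rd_t\eta=\cA_{a_0}\eta+F$, where
\begin{align*}
F&=\cT\Big[\mathcal E-\sum_j\nu_j\tilde e_j\Big]+H-i\sum_{k\ge1}f'(\cR_k)\eta,\\
H&=i[f(u)-f(\cT P)-f'(\cT Q)\eta]-(\rd_t-i\rd_x^2)\cR'.
\end{align*}
We now define $\nu=\nu(t,a,\eta)$ by the linear system
\[
\Pi\Big[\mathcal E-\sum_j\nu_j\tilde e_j-i(a_1+\nu_0)\eta_0+\cT^{-1}H\Big]=0,
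\]
whose matrix is close to the identity, and consider
\begin{equation}\label{sys}
\dot a=(a_1,a_2,a_3,0)+\nu,\qquad\rd_t\eta=(\cA_{a_0}+\Pi_{a_0})\eta+F .
\end{equation}
A solution of \eqref{NLS} with $\Pi\eta_0=0$ solves \eqref{sys}. Conversely, \eqref{sys} implies $\rd_t\Pi\eta_0=(\cL+1)\Pi\eta_0$. Hence a solution that stays small on $[T,\infty)$ has $\Pi\eta_0=0$ and solves \eqref{NLS}.

For $\|\eta\|_{H^1}\le1$, set
\[
\fr=a_1^2|a_2|+|a_1a_3|+a_2^2+a_3^2+|a'|\|\eta\|+\|\eta\|^2+e^{-ct}.
\]
Taylor's formula gives
\begin{equation}\label{slowest}
\begin{gathered}
|\nu|\lesssim|a_1a_2|+\fr,\qquad\nu_3=\frac{12}{c_*}a_1a_2+O(\fr),\qquad[F]\lesssim\|\eta\|^2+e^{-ct},\\
\|F\|\lesssim|a_1a_2|+\fr+\|\eta\|_{L^\infty}\|\eta\|,\qquad
\|F\|_{H^1}\lesssim|a_1a_2|+\fr+(|a'|+\|\eta\|_{H^1})\|\eta\|_{H^1},
\end{gathered}
\end{equation}
with $[F]$ as in setting (b).

\textbf{Step 2: contraction.} Put $X_j=t^{j+1}a_j$ and $Z=X-c_*(-1,1,-2,6)$. The first equation of \eqref{sys} becomes
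\begin{equation}\label{Z}
t\dot Z=\begin{pmatrix}1&1&0&0\\0&2&1&0\\0&0&3&1\\0&-24&12&4\end{pmatrix}Z+\Gamma,\qquad|\Gamma|\lesssim|Z|^2+t^4|a_1a_2|+t^5\fr .
\end{equation}
The eigenvalues of the matrix are $-1,1,4,6$. Let $Z_-$ be the component for $-1$. We prescribe
\[
T^{1/2}Z_-(T)=s,\qquad T^{15/4}\beta(T,\eta(T))=\xi .
\]
Given $\Gamma$, we integrate $Z_-$ from $T$ and the other components from infinity. This yields $\sup t^{1/2}|Z|\lesssim|s|+\sup t^{1/2}|\Gamma|$. For $\eta$ we use Proposition \ref{linear} in setting (b), with $\vt=-c_*/t$, $\varpi=t^{-15/4}$ and the source
\[
\tilde F=F+(\cA_{a_0}+\Pi_{a_0}-\cA_\vt-\Pi_\vt)\eta .
\]

Let $\|(Z,\eta)\|_*=\sup_{t\ge T}(t^{1/2}|Z|+t^{15/4}\|\eta\|)$. Suppose
\begin{equation}\label{ball}
\|(Z,\eta)\|_*\le C_1,\qquad\|\eta\|_{H^1}\le1 .
\end{equation}
Then $a_j=O(t^{-j-1})$, $a_0-\vt=O(t^{-3/2})$, $\|\eta\|_{L^\infty}\lesssim t^{-15/8}$ and $\fr\lesssim t^{-23/4}$. So \eqref{slowest} gives
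\[
t^{1/2}|\Gamma|+t^{15/4}\big(t\|\tilde F\|+t^2[\tilde F]\big)\lesssim_{C_1}T^{-1/4}.
\]
For two pairs satisfying \eqref{ball}, the difference of each factor $a_j$, $a_0-\vt$, $Z$, $\eta$ is bounded by its size above times their $\|\cdot\|_*$-distance. Since $f\in C^3$, the differences of $\Gamma$ and $\tilde F$ therefore obey the same bound multiplied by that distance. If moreover $\|\eta\|_{H^1}\le C_1t^{-13/4}$, then $t^{1/2}\|\tilde F\|_{H^1}\lesssim_{C_1}T^{-1/2}\varpi$.

For large $C_1$ and then large $T$, we thus have a contraction on the subset of \eqref{ball} defined by this $H^1$ bound. Its fixed point defines $u_{T,s,\xi}$. By the difference estimate, it is Lipschitz in $(s,\xi)$, and it is the only solution of \eqref{sys} satisfying \eqref{ball} with these data. Injectivity follows from the uniqueness of \eqref{dec}. Finally, $a_0=-c_*/t+O(t^{-3/2})$ gives the expansion. \qed

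\section{Proof of classification}\label{sec4}

\subsection{Decay estimate}

\begin{proposition}\label{decay}
Let $p>2$, $p\ne5$, and let $u$ be a multi-soliton. If $\cR$ is not degenerate, then $\|u-\cR\|=O(t^{-A})$ for every $A$. If $\cR$ is degenerate, the decomposition \eqref{dec} satisfies
\[
a_1=O(t^{-2}),\qquad|a_2|+|a_3|+\|\eta\|=o(t^{-2}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3} assuming Proposition \ref{decay}]
Lemma \ref{rate} covers the conditional statement. It also covers the nondegenerate case, because $\|g\|_{L^\infty}^2\le\|g\|\|g'\|$. So let $\cR$ be degenerate. Then $a_0\to0$, $\dot a_0=O(t^{-2})$ and $\|\eta\|_{L^\infty}=o(1/t)$. We apply Proposition \ref{linear}(1) to \eqref{sys} with $\vt=a_0$. By \eqref{slowest},
\begin{equation}\label{etasource}
t\|F\|+t^2[F]\le Ct(|a_1a_2|+\fr)+o(1)\|\eta\|+Ct^2e^{-ct}.
\end{equation}

\textbf{Step 1.} Initially $|a_1a_2|+\fr\lesssim t^{-4}$, so $a_3=O(t^{-3})$. The weights $t^{-3}+\epsilon t^{-2}$ give $\|\eta\|\lesssim t^{-3}$, as in Lemma \ref{rate}. Integrating $\dot a_1=a_2+\nu_1$ over $[t,t+h]$, where $0<h\le t$, we find
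\begin{equation}\label{interp}
|a_2(t)|\lesssim h^{-1}t^{-2}+h\sup_{[t,2t]}|\dot a_2| .
\end{equation}
With $h=t^{1/2}$ we get $a_2=O(t^{-5/2})$, hence $\fr\lesssim t^{-5}$. Now
\[
\frac d{dt}\Big(a_3-\frac6{c_*}a_1^2\Big)=O(\fr),
\]
so $a_3=O(t^{-4})$. Then \eqref{interp} with $h=t$ gives $a_2=O(t^{-3})$. Next \eqref{etasource} gives $\|\eta\|\lesssim t^{-4}$, and so $\fr\lesssim t^{-6}$. Integrating the last display again, and then the derivative of $a_2^2-4a_1^3/c_*$, we obtain
\[
a_3-\frac6{c_*}a_1^2=O(t^{-5}),\qquad a_2^2-\frac4{c_*}a_1^3=O(t^{-7}).
\]
Thus the bounded function $q=X_2/c_*$ satisfies
\[
X_1/c_*=|q/2|^{2/3}+o(1),\qquad t\dot q=3q+6|q/2|^{4/3}+o(1).
\]
For large $t$, a level other than $0$ and $-2$ can be crossed in only one direction. Hence $q$ converges, and its limit is $-2$ or $0$.

\textbf{Step 2.} If $q\to-2$, then $Z\to0$, and $|\Gamma|\lesssim|Z|^2+1/t$ in \eqref{Z}. Integrating \eqref{Z} as before, with the norms $\sup|Z|/(t^{-3/4}+\epsilon)$, gives $Z=O(t^{-3/4})$. So $\|(Z,\eta)\|_*\to0$ as $T\to\infty$. Uniqueness in \eqref{ball} gives alternative (2).

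\textbf{Step 3.} If $q\to0$, then $a_1=o(t^{-2})$. For $A>4$ let $\varpi=t^{-A}+\epsilon t^{-4}$ and
\[
U=\sup_{t\ge T}\big(t^{-2}|a_1|+t^{-1}|a_2|+|a_3|+\|\eta\|\big)/\varpi<\infty .
\]
Both $t|\nu|$ and the right side of \eqref{etasource} are at most $(o(1)U+C)\varpi$. Integrate the equations of $a_3,a_2,a_1$ from infinity, and use Proposition \ref{linear}(1) for $\eta$. For large $T$ we get $U\le U/2+C_T$, uniformly in $\epsilon$. Hence $\|u-\cR\|\lesssim t^{3-A}$ for every $A$, and Lemma \ref{rate} gives alternative (1).
\end{proof}

The rest of the section proves Proposition \ref{decay}. Constants may depend on $u$, and $t,T$ are large.

\subsection{Modulation}

By the implicit function theorem there are $C^1$ functions $\vt_k,y_k\to0$, with $y_0=0$, having the following property. Replace $(\theta_k,x_k)$ by $(\theta_k+\vt_k,x_k+y_k)$ in $\cT_k$, keeping the same symbol. Then
\[
u=\cT_0Q_0+(1-\chi)\sum_{k\ge1}\cT_kQ_k+\eps,\qquad\|\eps\|_{H^1}\to0,
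\]
and $\eps_k=\cT_k^{-1}\eps$ has zero coordinates along $iQ_k$ and, for $k\geq1$, along $Q_k'$. If $Q_0=0$ we take $\vt_0=0$. With $G_k(g)=f(Q_k+g)-f(Q_k)-W_kg$,
\begin{equation}\label{epseq}
\rd_t\eps_k=\cL_k\eps_k+iG_k(\eps_k)+(\dot y_k\rd_x-i\dot\vt_k)(Q_k+\eps_k)+r_k .
\end{equation}
Here $r_k$ is bounded in $H^{-1}$, $r_0$ is bounded in $L^2$, and $\|r_k\|_{L^2(|x|\le ct)}\lesssim e^{-ct}$.

Since $p>2$, $f''$ is locally H\"older with exponent $\alpha'=\min(1,p-2)$. So, pointwise for bounded arguments,
\begin{equation}\label{G}
\begin{gathered}
|G_k(g)-f(g)|\lesssim Q_k^{\alpha'}|g|^2,\\
|G_k(g)-G_k(h)|\lesssim(Q_k+|g|+|h|)^{\alpha'}(|g|+|h|)|g-h| .
\end{gathered}
\end{equation}
Gauge invariance gives the pointwise identity
\begin{equation}\label{gauge}
\Re\big[iG_k(g)\overline{(Q_k+g)}+i(W_kg)\bar g\big]=0 .
\end{equation}

Let $\lambda=\lambda(\eps_0)$, which is zero unless $\cR$ is degenerate, and $\eps'=\eps-\lambda\cT_0e_1$. Put
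\[
n=\|\eps\|_{H^1}+e^{-c_1t},\qquad n_0=\|\eps\|+e^{-c_1t},
\]
and define $n',n_0'$ in the same way from $\eps'$. We take $c_1>0$ so small that all exponentially small errors below are $O(e^{-4c_1t})$. We write $\bar n(t)=\sup_{s\ge t}n(s)$, and similarly $\bar n_0$.

Let $m_k=\ip{\eps_k}{Q_k}$ and, for $k\ge1$, $\pi_k=\ip{\eps_k}{-iQ_k'}$. Let $\beta^\pm$ stand for any of the $Y^\pm$-coordinates. Then $\fa:=\sum_k\fa(\eps_k)$ is comparable to the sum of all $|m_k|,|\pi_k|,|\beta^\pm|$. Taking coordinates in \eqref{epseq} gives $|\dot\vt_k|+|\dot y_k|\lesssim n_0$ and
\begin{equation}\label{hyp}
\dot\beta^\pm=\pm\fy\beta^\pm+O(n_0^2),\qquad\text{hence}\quad|\beta^\pm(t)|\lesssim\bar n_0(t/2)^2 .
\end{equation}
Since $p\ne5$, for $k\ge1$ it also gives nonzero constants $C_k,C_k'$ with
\begin{equation}\label{mod}
|\dot\vt_k-C_km_k|+|\dot y_k-C_k'\pi_k|+|\dot\pi_k|\lesssim n_0'^2 .
\end{equation}
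Conservation of mass reads
\begin{equation}\label{mass}
\|\eps\|^2+2\sum_km_k=O(n_0^4).
\end{equation}

In the degenerate case put $b=\ell_2(\eps_0)$. Then
\begin{equation}\label{deg}
\dot\lambda=b+O(n_0^2),\qquad\kappa\dot b=-\frac{M''}4\lambda^2-\sum_{k\ge1}m_k+O(n_0n_0'+n_0^3).
\end{equation}
Indeed, $\dot\vt_0=\lambda+O(n_0^2)$. So the coefficient of $\lambda^2$ in $iG_0(\eps_0)-i\dot\vt_0\eps_0$ is
\[
\tfrac i2f''(Q_0)(e_1,e_1)-ie_1=-\tfrac12\cL_0\rd_\om^2Q_0 .
\]
Hence $\kappa\dot b=m_0-\frac12\lambda^2\ip{\rd_\om^2Q_0}{Q_0}$ up to the stated error. It remains to use \eqref{mass} and $M''=2\|e_1\|^2+2\ip{\rd_\om^2Q_0}{Q_0}$.

\begin{lemma}\label{ode}
If $n_0'^2+\sum_{k\ge1}|m_k|\le h^2$ on $[T,\infty)$, then $|\lambda|\lesssim h+T^{-2}$ on $[2T,\infty)$.
\end{lemma}

\begin{proof}
Otherwise $\sup_{t\ge2T}|\lambda|/(h+T^{-2})\to\infty$ along a sequence of pairs $(T,h)$ with $T\to\infty$. Let $t_0\geq T$ maximize $|\lambda(t)|\min(t-T,T)^2$. Put $\Lambda=|\lambda(t_0)|$ and $s_0=\min(t_0-T,T)$. Then $\Lambda\to0$, $h/\Lambda\to0$, $\Lambda s_0^2\to\infty$, and $|\lambda|\le4\Lambda$ for $|t-t_0|\le s_0/2$. In the variable $s=\Lambda^{1/2}(t-t_0)$, the functions $\tilde\lambda=\lambda/\Lambda$ and $\tilde b=b/\Lambda^{3/2}$ satisfy
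\[
\tilde\lambda'=\tilde b+o(1),\qquad\tilde b'=6\tilde\lambda^2/c_*+o(1)
\]
on intervals exhausting $\R$. Since $\tilde\lambda$ is bounded, so is $\tilde b$. A subsequence converges to a bounded solution of $\tilde\lambda''=6\tilde\lambda^2/c_*$ on $\R$ with $|\tilde\lambda(0)|=1$. A bounded convex or concave function on $\R$ is constant, so this is impossible.
\end{proof}

\subsection{A first rate of convergence}

We use the following virial identity, justified by mollification. If $\phi\in C_c^\infty$ and $\rd_tg=ig_{xx}+\dot yg_x+H$ near its support, with $H\in L^2_{\rm loc}$, then
\begin{equation}\label{virial}
\frac d{dt}\Im\int\phi\bar gg_x=\int\Big(2\phi'|g_x|^2-\frac{\phi'''}2|g|^2-\dot y\phi'\Im\bar gg_x\Big)+\ip{-i(2\phi g_x+\phi'g)}{H}.
\end{equation}

\begin{lemma}\label{first}
We have $n^2+\fa+\sum_k|\dot y_k|=o(1/t)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: expansion of the action.} We use two smooth partitions $\sum_{k\ge0}\chi_k^2=1$.
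\begin{itemize}
\item[(I)] $\chi_k$ is a function of $x/t$, equal to $1$ near $v_k$, and compactly supported if $k\ge1$. Put $\epsilon=1/t$.
\item[(II)] $\chi_k=\chi((x-v_kt-x_k-y_k)/A)$ for $k\ge1$, with $A$ large and fixed. Put $\epsilon=1/A$.
\end{itemize}
In either case let $g_k=\cT_k^{-1}(\chi_k\eps)$ and
\[
\mathcal Q_k=\ip{L_kg_k}{g_k},\qquad\mathcal M_k=2m_k+\|g_k\|^2,\qquad\mathcal P_k=2\pi_k+\ip{-i\rd_xg_k}{g_k}.
\]
The conserved quantity $2E(u)+\om_0\|u\|^2$ equals its value at $u-\eps$ up to an exponentially small error. Put $\Omega_k=\om_0+v_k^2/4$. In the expansion in $\eps$, the linear term is $2\sum_{k\ge1}((\Omega_k-\om_k)m_k+v_k\pi_k)$. Localizing the quadratic term gives
\begin{equation}\label{action}
\mathcal Q_0+\sum_{k\ge1}\big\{\mathcal Q_k+(\Omega_k-\om_k)\mathcal M_k+v_k\mathcal P_k\big\}=O(\epsilon n^2+n^3).
\end{equation}
By Lemma \ref{coer}, any fixed linear combination of all the $\mathcal Q_k$ with positive coefficients is at least
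\begin{equation}\label{lower}
c\|\eps'\|_{H^1}^2-C\fa n-C\epsilon n^2 .
\end{equation}

\textbf{Step 2: local mass and momentum.} Take partition (I) and $k\ge1$. Up to exponentially small errors, $\mathcal M_k$ and $\mathcal P_k$ equal
\[
\int\chi_k^2|u|^2-\|Q_k\|^2\qquad\text{and}\qquad\int\chi_k^2\Big(\Im\bar uu_x-\frac{v_k}2|u|^2\Big).
\]
These tend to zero. As in \cite{MaMe06}, their derivatives are $O(n^2/t)$, because $\chi_k$ vanishes near the origin and its derivatives are supported away from the solitons. So their oscillation on $[T,2T]$ is $O(T^{-1}\int_T^{2T}n^2)$. By \eqref{mod} and the boundedness of $\vt_k,y_k$, their integrals over $[T,2T]$ are $O(1+\int_T^{2T}n^2)$. The same bound therefore holds for the integrals of $|m_k|$ and $|\pi_k|$. It holds for $|m_0|$ by \eqref{mass}, and for $|\beta^\pm|$ because $\frac d{dt}|\beta^\pm|=\pm\fy|\beta^\pm|+O(n^2)$. Thus
\begin{equation}\label{inta}
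\int_T^{2T}\fa\lesssim1+\int_T^{2T}n^2 .
\end{equation}

\textbf{Step 3: time averages.} Take partition (II). Write $g\sim h$ if
\[
\Big|\int_T^{2T}(g-h)\,dt\Big|\le o(1)+(\epsilon_A+o(1))\int_T^{2T}n^2,
\]
where $o(1)\to0$ as $T\to\infty$ for fixed $A$, and $\epsilon_A\to0$ as $A\to\infty$. The derivative of a function tending to zero is $\sim0$. In particular $\dot\vt_k\sim0$ and $\dot y_k\sim0$. By \eqref{inta} and \eqref{mod}, $\fa n\sim0$, and $(|\dot\vt_k|+|\dot y_k|)n\sim0$ for $k\ge1$.

Fix $k\ge1$ and drop the index. Let $\phi$ be odd with $\phi'=\chi(x/A)^2-A^{-1}\chi(x/A^2)^2$. It has compact support, and $|\phi-x|\lesssim\langle x\rangle^2/A$. By \eqref{epseq} and $L^-(xQ)=-2Q'$,
\[
0\sim\frac d{dt}\Big(\ip\eps{xQ}+\frac12\int\phi|\eps|^2\Big)\sim\mathcal P+\ip{iG(\eps)}{xQ}+\ip{iW\eps}{x\eps}.
\]
The quadratic parts of the last two terms cancel by \eqref{gauge}, so $\mathcal P\sim0$.

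Next, $2\om e_1=\frac2{p-1}Q+xQ'$. Hence $f''(Q)(2\om e_1)=2W+xW'$, where $W'=\rd_xW$. Since $Le_1=-Q$,
\[
\frac d{dt}\ip{i\eps}{2\om e_1}\sim-2\om m-\ip{(W+\tfrac12xW')\eps}\eps .
\]
On the other hand, \eqref{virial} gives
\[
\frac12\frac d{dt}\Im\int\phi\bar\eps\eps_x\sim\|\rd_xg\|^2+\tfrac12\ip{xW'\eps}\eps .
\]
Adding these relations, we find $\om_k\mathcal M_k\sim\mathcal Q_k$. So \eqref{action} becomes
\[
\mathcal Q_0+\sum_{k\ge1}\frac{\Omega_k}{\om_k}\mathcal Q_k\sim0 .
\]
All the coefficients are positive, and \eqref{lower} yields $n'^2\sim0$. Then $\om_k\mathcal M_k\sim\mathcal Q_k$ gives $m_k\sim0$ for $k\ge1$. In the degenerate case, \eqref{deg} and the Cauchy--Schwarz inequality give $\lambda^2\sim0$. Thus $n^2\sim0$ in all cases. Choosing $A$ large, we conclude that $\int_T^{2T}n^2\to0$.

\textbf{Step 4: pointwise bound.} Return to partition (I). By Steps 2 and 3, for $k\geq1$,
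\[
|\mathcal M_k|+|\mathcal P_k|\lesssim\int_t^\infty n^2\frac{ds}s+e^{-ct}=o(1/t).
\]
With \eqref{hyp} and \eqref{mass}, this gives $\fa\le o(1/t)+C\bar n(t/2)^2$. Then \eqref{action} and \eqref{lower} imply
\[
n'^2+\sum_{k\ge1}|m_k|\le o(1/t)+o(1)\bar n(t/2)^2 .
\]
Lemma \ref{ode} gives $\bar n(2T)^2\le o(1/T)+o(1)\bar n(T/2)^2$. Iterating, we get $T\bar n(T)^2\to0$. The bounds on $\fa$ and $\dot y_k$ follow.
\end{proof}

\subsection{Control of the cubic terms}

In this subsection we fix $k$ with $Q_k\ne0$ and drop it from the notation, so that $\eps$ means $\eps_k$. Put $z=S\eps$ and $D=\|\rho(\eps-z)\|_{L^\infty}$. By Proposition \ref{number}, $\|z\|_{H^1}+\|\cL z\|\lesssim n_0$.

\begin{lemma}\label{local}
We have $\int_T^{2T}D\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We work on $[T/2,4T]$. Put $l=T^{1/3}$ and $n_T=\bar n(T/2)=o(T^{-1/2})$.

\textbf{Step 1.} Let $\psi=x(1-\chi(x))\chi(x/2l)$ and $\phi=\chi(x/c_2T)\int_0^x\psi^2$, with $c_2>0$ small. Then $\phi$ vanishes near $0$, and
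\[
|\phi|\lesssim\min(|x|^3,T),\qquad\phi'=\psi^2+O(1),\qquad\phi'''=O(1).
\]
Apply \eqref{virial} to \eqref{epseq}. We have $H=if(\eps)-i(\om+\dot\vt)\eps+H_1$, where $\langle x\rangle^3H_1=O(n_T)$ in $L^2(\operatorname{supp}\phi)$. Hence
\[
\frac d{dt}\Im\int\phi\bar\eps\eps_x\ge2\|\psi\eps_x\|^2-C\int\psi^2|\eps|^3-C|\dot y|\,l\,n_T\|\psi\eps_x\|-Cn_T^2 .
\]
Moreover,
\[
\int\psi^2|\eps|^3\lesssim l\,n_T^2\|\psi\eps\|_{L^\infty}\lesssim l^{3/2}n_T^2(\|\psi\eps_x\|+n_T).
\]
Since $l^{3/2}n_T+l|\dot y|\to0$, the derivative is at least $\|\psi\eps_x\|^2-Cn_T^2$. Integrating in time, we obtain on $[T/2,4T]\times\{|x|\le2l\}$
\begin{equation}\label{mor}
\|\eps_x\|_{L^1_xL^2_t}\lesssim\|\langle x\rangle\eps_x\|_{L^2_{t,x}}\lesssim T^{1/2}n_T .
\end{equation}

\textbf{Step 2.} Let $\zeta(t)$ be a cut-off supported in $[T/2,4T]$, equal to $1$ on $[T,2T]$, with $|\dot\zeta|\lesssim1/T$. Put $\chi_l=\chi(x/l)$ and $w=\zeta\chi_l\eps$. Then $\rd_tw-\cL w=F_0+F_1+F_2$, where
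\begin{align*}
F_0&=\zeta(\dot y\rd_x-i\dot\vt)Q\in\cX_0,\qquad
F_2=\chi_l\big[i\zeta f(\eps)+(\dot\zeta-i\dot\vt\zeta)\eps\big],\\
F_1&=\zeta\chi_l\big[iG(\eps)-if(\eps)+\dot y\eps_x+r\big]-i\zeta(2\chi_l'\eps_x+\chi_l''\eps)+(\chi_l-1)F_0 .
\end{align*}
By \eqref{G} and \eqref{mor},
\[
\|F_1\|_{L^1_xL^2_t}\lesssim T^{1/2}n_T^2+l^{-3/2}T^{1/2}n_T\lesssim n_T .
\]
Since $|\eps|^{p-1}+|\dot\zeta|+|\dot\vt|\lesssim T^{-1/2}$, we also have $\|\rd_xF_2\|_{L^1_xL^2_t}+\|F_2\|_{L^2_{t,x}}\lesssim n_T$. Proposition \ref{number}(5) gives $\|\rho(1-S)w\|_{L^2_tH^1_x}\lesssim n_T$. By Proposition \ref{number}(4), $D\lesssim\|\rho(1-S)w\|_{H^1}+l^{-2}n_T$ on $[T,2T]$. Hence $\int_T^{2T}D\lesssim T^{1/2}n_T\to0$.
\end{proof}

\begin{lemma}\label{mu}
The oscillation of $\mu=2m-\ip{B\eps}\eps$ on $[T,2T]$ is $o(1)\bar n_0(T)^2$.
\end{lemma}

\begin{proof}
Write $g\equiv h$ if $|g-h|\lesssim(D+n^2+|\dot y|+T^{-3/2})n_0^2$ on $[T,2T]$. By Lemmas \ref{first} and \ref{local}, such errors have integral $o(1)\bar n_0(T)^2$.

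The right side of \eqref{epseq} without $r$ is orthogonal to $Q+\eps$. The contribution of $r$ to $\dot\mu$ is exponentially small, by Proposition \ref{number}(3). Therefore $\dot\mu\equiv-2\ip{N\eps}{\rd_t\eps-r}$. Now $N\eps$ is orthogonal to $\cL\eps$ and to $\ker L$. For a moving soliton, $\ip{N\eps}{\eps_x}=\ip{B\eps}{\eps_x}=O(n_0^2)$. Also $\om\ip{N\eps}{ig}=\ip{\cL z}g$. Hence
\begin{equation}\label{mudot}
-\frac\om2\dot\mu\equiv\ip{\cL z}{G(\eps)}-\dot\vt\ip{\cL z}\eps .
\end{equation}

Let $\chi_T=\chi(x/\log^2T)$. We have $\cL z=-i\om(\eps+B\eps)$ and $\Re(i\eps\overline{f(\eps)})=0$. So \eqref{G} and the localization of $B$ give $\ip{\cL z}{(1-\chi_T)G(\eps)}\equiv0$. Since $\chi_T(Q+n)^{\alpha'}\lesssim\rho$, the second bound in \eqref{G} gives $\|\chi_T(G(\eps)-G(z))\|\lesssim Dn_0$. Thus
\begin{equation}\label{swap}
\ip{\cL z}{G(\eps)}\equiv\ip{\cL z}{\chi_TG(z)}.
\end{equation}

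The map $G$ is pointwise a gradient. Hence $\mathcal G=\int_0^1\ip{\chi_TG(sz)}z\,ds=O(n_0^3)$ satisfies $\dot{\mathcal G}=\ip{\chi_TG(z)}{\rd_tz}$. Applying $S$ to \eqref{epseq}, we get
\[
\rd_tz=\cL z-i\dot\vt Q+Sr+O_{L^2}(n^2+|\dot y|).
\]
Here $\|\rho Sr\|\lesssim T^{-2}$ by Proposition \ref{number}(4). Moreover $\|G(z)\|\lesssim n_0^2$, and \eqref{gauge} gives $\ip{G(z)}{iQ}=\ip{\cL z}z+O(n_0^3)$. Therefore
\[
\dot{\mathcal G}\equiv\ip{\cL z}{\chi_TG(z)}-\dot\vt\ip{\cL z}z .
\]
Combining this with \eqref{mudot}, \eqref{swap} and the second identity of Proposition \ref{number}(1), we find
\[
\frac d{dt}\Big(\frac\om2\mu+\mathcal G\Big)\equiv\dot\vt\ip{\cL z}{\eps-z}=-\dot\vt\ip{B\cL z}{\eps-z}=O(Dn_0^2).
\]
Integration proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{decay}}

Let $\Sigma(T)=\sum_{j\ge-1}\bar n_0(2^jT)^2$, which is $o(1/T)$ by Lemma \ref{first}. Let $t\ge T$. Since $\mu_k\to0$, Lemma \ref{mu} gives $|\mu_k(t)|\le o(1)\Sigma(T)$. By \eqref{mod} and Lemma \ref{first},
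\[
\pi_k(t)^2\lesssim\int_t^\infty|\pi_k|n_0^2\le o(1)\Sigma(T).
\]
Together with $|m_k|\lesssim|\mu_k|+n_0^2$ and \eqref{hyp}, this shows $\fa^2\le o(1)\Sigma(T)$. By \eqref{mass}, $\mathcal N(\eps)=-\sum_k\mu_k+O(n_0^4)$. Now use \eqref{glue}, and $|m_k|\lesssim|\mu_k|+n_0'^2$ for $k\ge1$. We obtain
\begin{equation}\label{last}
n_0'(t)^2+\sum_{k\ge1}|m_k(t)|\le o(1)\Sigma(T)+Ce^{-2c_1T}.
\end{equation}
With Lemma \ref{ode} in the degenerate case, it follows that
\[
\bar n_0(2T)^2\le o(1)\Sigma(T)+C_AT^{-A}.
\]
Here $A=4$ if $\cR$ is degenerate, and $A\geq1$ is arbitrary otherwise. For large $T_1$, the finite number $U=\sup_{T\ge T_1}\bar n_0(T)^2/(T^{-A}+\epsilon T^{-1})$ therefore satisfies $U\le U/2+C$, uniformly in $\epsilon>0$. Hence $n_0^2\lesssim t^{-A}$.

In the nondegenerate case, the claim follows by integrating $|\dot\vt_k|+|\dot y_k|\lesssim n_0$. In the degenerate case, $\lambda=O(t^{-2})$ and the left side of \eqref{last} is $o(t^{-4})$. Then \eqref{mod} gives $|\vt_k|+|y_k|=o(t^{-2})$ for $k\ge1$. So $u$ is within $o(t^{-2})$ in $L^2$ of the function \eqref{dec} with $a=(\vt_0,\lambda,0,0)$ and $\eta=0$. The Lipschitz continuity of that decomposition finishes the proof. \qed

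\appendix

\section{Proof of Proposition \ref{number}}\label{app}

\textbf{Step 1: functional calculus.} Complexify by $g\mapsto(g,\bar g)$, and let $\sigma_3=\operatorname{diag}(1,-1)$. Then $\cL$ becomes $-i\cH$, where
\[
\cH=\sigma_3L=\cH_0-V,\qquad\cH_0=\sigma_3(-\rd_x^2+\om),
\]
and $V$ is $\gamma\sigma_3\delta$ plus an exponentially decaying matrix. By Lemma \ref{coer} and the Lax--Milgram theorem, $\cH$ is an isomorphism from $\cX\cap H^1$ to $\cX\cap H^{-1}$. Its inverse is symmetric for the inner product given by $L$. So $\cH$ is self-adjoint on $\cX\cap H^1$ with this inner product. Bounded functions of $\cH$ act boundedly on $\cX\cap H^{\pm1}$ and, by interpolation, on $\cX\cap L^2$. Interpolation also gives
\begin{equation}\label{half}
\ip{L|\cH|^{-1}g}g\simeq\|g\|^2\qquad(g\in\cX).
\end{equation}
By Weyl's theorem the spectrum in $(-\om,\om)$ is discrete. The spectrum is symmetric, so we only discuss its positive part.

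\textbf{Step 2: the resolvent.} Let $\zeta=\om+k^2$. The kernel of $R_0=(\cH_0-\zeta)^{-1}$ is
\[
\operatorname{diag}\Big(\frac i{2k}e^{ik|x-y|},\ -\frac{e^{-\sqrt{2\om+k^2}|x-y|}}{2\sqrt{2\om+k^2}}\Big).
\]
Let $c_0$ be small and $\mathcal Z=e^{c_0|x|}C_b(\R)$. On the strip $|\Im k|<c_0/2$, $R_0V$ is a meromorphic family of compact operators on $\mathcal Z$. Its only pole is at $k=0$, is simple, and has a residue of finite rank. Its norm is $O(1/|k|)$ for large $k$. By the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS4}, $(1-R_0V)^{-1}$ is meromorphic. Hence $R=(\cH-\zeta)^{-1}=(1-R_0V)^{-1}R_0$ continues meromorphically, as a map from the measures with $\int e^{c_0|x|}d|F|<\infty$ to $\mathcal Z$. It has finitely many poles near the real axis.

Consequently $\cH$ has finitely many eigenvalues. The eigenspaces consist of solutions of an ordinary differential equation, so they have finite dimension. The eigenfunctions decay exponentially. Indeed, by variation of constants each component is, near $\pm\infty$, a free solution plus an exponentially small term, and a square integrable free solution decays exponentially or vanishes.

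Let $P_d$ be the finite rank projection onto the sum of $\cX_0$ and all eigenspaces. Put $P_c=1-P_d$ and $R_c=P_cR$, and decrease $c_0$ so that $P_d$ acts on $\mathcal Z$. By the spectral theorem, $\epsilon R_c(\tau+i\epsilon)\to0$ strongly as $\epsilon\to0$, for each real $\tau$. So $R_c$ has no pole at real $k\ne0$ and at most a simple pole at $k=0$. Thus, between the spaces above and for $k$ near the real axis,
\begin{equation}\label{pole}
\|R_c\|\lesssim1+|k|^{-1}.
\end{equation}
We will also use
\begin{equation}\label{resid}
R_c=R_0P_c+R_0VR_c=P_cR_0+R_cVR_0 .
\end{equation}

\textbf{Step 3: proof of (1)--(4).} Define $S=P_d+\om|\cH|^{-1}P_c$. It is an even function of $\cH$ on $\cX$, so it preserves the vectors $(g,\bar g)$. On $\cX\cap H^1$, $S$ is symmetric for $L$, and $\cL S$ is bounded and skew for $L$. These operators commute, and $S=1$ on $\cX_0$. This gives (1). On $\cX$, $S$ is comparable to $|\cH|^{-1}$, so (2) follows from \eqref{half} as in Lemma \ref{coer}.

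Since $\sgn\tau=\frac1\pi\,\mathrm{p.v.}\int_\R(\tau-is)^{-1}ds$, identity \eqref{resid} at $\zeta=is$ gives
\[
B=-P_d+\om^{-1}\sigma_3\cH P_d+\frac{\sigma_3}\pi\int_\R R_0(is)VR_c(is)\,ds .
\]
By Step 1 and interpolation, $R_c(is)$ maps $L^2$ to $L^2$, $L^\infty$ and $H^1$ with norms $O(\langle s\rangle^{-1})$, $O(\langle s\rangle^{-3/4})$ and $O(\langle s\rangle^{-1/2})$. The kernel of $R_0(is)$ is $O(\langle s\rangle^{-1/2}e^{-c\langle s\rangle^{1/2}|x-y|})$, and a derivative costs $\langle s\rangle^{1/2}$. Hence $e^{c_0|x|}R_0(is)VR_c(is)$ has norm $O(\langle s\rangle^{-3/2})$ on $L^2$. If $\gamma=0$, the same bound holds from $L^2$ to $H^1$. This proves (3).

The definition of $B$ can be rewritten as
\[
Sg=(-\Delta_\gamma+\om)^{-1}(\om g+\om Bg+WSg).
\]
The kernel of $(-\Delta_\gamma+\om)^{-1}$ and its $x$-derivative are $O(e^{-\sqrt\om|x-y|})$. Thus $S$ maps $\rho L^2$ to $\rho H^1$. In the real notation $\ip{iSg}h=\ip{ig}{Sh}$, so duality gives the second bound in (4). Inserting it in the formula, together with $\|Bg\|\lesssim\|\rho g\|$, gives the first.

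\textbf{Step 4: proof of (5).} Take the Fourier transform in time. By Plancherel's theorem and Minkowski's inequality, it suffices to prove the following, uniformly in $\tau\in\R$. If $w\in H^1$ and $(\cH-\tau)P_cw=P_cF$ with $F=F_1+F_2$, then
\[
\|\rho(1-S)w\|_{H^1}\lesssim\Lambda:=\|F_1\|_{L^1}+\|F_2'\|_{L^1}+\|F_2\| .
\]
We have $1-S=q(\cH)P_c$ with $q(s)=(1-\om/|s|)_+$. For $|s|\ge\om$, $|q(s)-q(\tau)|\le|s-\tau|/|s|$. Therefore
\[
\|(q(\cH)-q(\tau))P_cw\|_{H^1}\lesssim\|F\|_{H^{-1}}\lesssim\Lambda .
\]
It remains to estimate $q(\tau)P_cw$ for $\tau>\om$. We have $P_cw=\lim_{\epsilon\downarrow0}R_c(\tau+i\epsilon)F$ and $q(\tau)\lesssim\min(1,\tau-\om)$. So it is enough to show, for small $\Im k>0$, that
\begin{equation}\label{lap}
\|R_cF\|_{\mathcal Z}+\|\rd_xR_cF\|_{L^\infty}\lesssim(1+|k|^{-2})\Lambda .
\end{equation}
The explicit kernel, with one integration by parts for $F_2$, gives
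\[
\|R_0F\|_{L^\infty}\lesssim(1+|k|^{-2})\Lambda,\qquad\|\rd_xR_0F\|_{L^\infty}\lesssim(1+|k|^{-1})\Lambda,
\]
and the second component of $R_0F$ is $O(\Lambda)$. Let $\boldsymbol\delta=(\delta,0)$. If $|k|\ge1$, put $h=0$. If $|k|<1$, choose $h\in\mathbb C$ so that the first component of $R_0(F-h\boldsymbol\delta)$ vanishes at $0$; then $|h|\lesssim\Lambda/|k|$. In both cases $\varphi=R_0(F-h\boldsymbol\delta)$ satisfies $|\varphi|\lesssim\langle x\rangle(1+|k|^{-1})\Lambda$. By \eqref{resid},
\[
R_cF=hR_c\boldsymbol\delta+P_c\varphi+R_cV\varphi .
\]
Now \eqref{pole} bounds the first term of \eqref{lap}. The second is bounded by differentiating $R_cF=R_0(F-P_dF+VR_cF)$, since the kernel of $\rd_xR_0$ is bounded. \qed

\end{document}
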